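\documentclass[prd,twocolumn,a4paper,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\X{\mathbf{X}}
\def\q{\mathbf{q}}
\def\st{\mathbf{u}}
\def\E{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}

\begin{document}

\title{Causal limits on domain wall and $p$-brane networks in $(N+1)$-dimensional FRW universes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive upper bounds, free of closure approximations, on the characteristic length $L$ of domain wall networks in flat universes with $N$ spatial dimensions. Causality is usually imposed by asking that $L$ be smaller than the particle horizon $d_H$. We show that for two equivalent vacua it requires $L\le 8d_H/N$, and that at large $N$ causality alone cannot improve this by more than a factor of $1.6$. The same optimal $1/N$ law is proved for $p$-branes of any fixed codimension. We also show that slow scaling wall networks must be dense. In the velocity-dependent one-scale model, the largest curvature parameter compatible with linear scaling then falls as $N^{-1/2}$, where the previous limit grew as $N^{1/2}$. It grows at most logarithmically as the expansion exponent approaches unity.
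\end{abstract}
\pacs{98.80.Cq}
\maketitle

\section{Introduction}

Regions of the early universe which have never been in causal contact choose their vacua independently, so that the breaking of a discrete symmetry leaves behind a network of domain walls \cite{Kibble,VS}. The same argument limits how dilute the network may become at later times. This limit is normally written as $L<d_H$, where $L$ is the characteristic length of the network and $d_H$ is the particle horizon.

Avelino and Sousa \cite{AS} extended the velocity-dependent one-scale (VOS) model for walls \cite{AMO} to Friedmann-Robertson-Walker (FRW) universes with $N$ spatial dimensions. They combined $L<d_H$ with estimates of the velocity to find the values of the curvature parameter $k$ and of the expansion exponent $\beta$ which permit linear scaling. The same condition was then applied to $p$-branes \cite{SA}. For $N=3$ the model has since been calibrated and extended \cite{Leite,MRAS}, and a parameter-free version has been constructed \cite{free,AGS}. Gaussian closures provide independent estimates of the density \cite{Hindmarsh}, and recent simulations find that $L/d_H$ is nearly the same in a variety of cosmologies \cite{DGRV}.

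The condition $L<d_H$ is, however, an order of magnitude estimate, which takes no account of the dimension of space or of the speed of the walls. Here we replace it by inequalities which are proved, and find that it is far too weak in both respects. For two equivalent vacua we obtain $L\le 8d_H/N$, and in linear scaling with a small r.m.s. velocity $\bar v$ we obtain $L/d_H=O(\bar v\ln(1/\bar v))$. The factor $1/N$ is optimal, and it also holds for branes of any fixed codimension.

Several of our tools are borrowed. The comparison of an area with the effect of a smoothing kernel follows Ledoux's proof of Buser's inequality \cite{Ledoux}, and Dirichlet eigenfunctions are known to give economical partitions in high dimensions \cite{foam}. The use of dissipation to limit coarsening is due to Kohn and Otto \cite{KO}. For higher codimensions we adapt the notion of heavy faces from the theory of high-dimensional expanders \cite{HDX}.

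Section II contains the basic inequality for walls and the example which shows its optimality. We apply it to linear scaling in Sec. III and to damped networks, which need not scale, in Sec. IV. Higher codimensions are treated in Sec. V, and Sec. VI summarizes the results. We set $c=1$ and use comoving distances, except for $L$, $d_H$ and the friction lengthscale $\ell_{\rm f}$. The first positive zero of the Bessel function $J_\nu$ is denoted by $j_\nu$.

\section{Causality bound for $(N-1)$-branes}

Consider a flat FRW universe with $N\ge2$, scale factor $a$ and Hubble parameter $H$. Choose the origin of the conformal time $\eta$ so that $d_H=a\eta$. Let it contain a statistically homogeneous network of thin, piecewise smooth walls of tension $\sigma$, possibly with junctions, and define $L$ by $\bar\rho=\sigma/L$. The comoving densities of area and of energy (in units of the tension) are
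\be
A=\frac1V\int dS\,,\qquad \E=\frac aL=\frac1V\int\gamma\,dS\ \ge A\,,
\ee
where $\gamma=(1-v^2)^{-1/2}$ and ensemble averages are understood. The r.m.s. velocity is given by $\bar v^2=\int v^2\gamma\,dS/\int\gamma\,dS$.

We make two assumptions:
\begin{itemize}
\item[(A)] At time $\eta$, the vacua at two points more than $2\eta$ apart are statistically independent.
\item[(B)] The vacuum at a comoving point changes only when a wall passes through it.
\end{itemize}
Assumption (A) is the usual statement of causality. It excludes networks with superhorizon correlations inherited from inflation.

Let $\chi>0$ be the probability that two distant points lie in different vacua. With $n_{\rm v}$ equally likely vacua one has $\chi=1-1/n_{\rm v}$, so that $\chi=1/2$ for standard walls. If $\Pi(\x,\eta)$ is the probability that $0$ and $\x$ lie in different vacua, then
\be
C(\x)\equiv1-\frac{\Pi(\x,\eta)}{\chi}=\frac1\chi\sum_s{\rm Cov}\left[1_s(0),1_s(\x)\right]\,,
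\ee
where $1_s$ is the indicator function of the vacuum $s$. Hence $C$ is positive definite, $C(0)=1$, and $C(\x)=0$ for $|\x|>2\eta$. It is continuous if $A$ is finite.

\subsection{Decay of correlations inside the horizon}

A positive definite function of bounded support must decay well before the edge of its support. To show this we set $\eta=1$. We also replace $C$ by its average over rotations, since it will only be integrated against isotropic distributions.

We need Rudin's decomposition \cite{Rudin},
\be
C(\x)=\sum_{i}\int f_i(\y+\x)f_i^*(\y)\,d^Ny\,,\quad\sum_i\|f_i\|^2=1\,,
\label{sos}
\ee
in which each $f_i$ vanishes outside the unit ball. Its derivation is short. The Fourier transform $P(|\q|)$ of $C$ is non-negative and integrable, and $P$ is an even entire function of exponential type at most $2$, bounded on the real axis. By the Fej\'er-Riesz-Akhiezer theorem \cite{Boas}, $P=|g|^2$ on that axis, with $g$ entire of type at most $1$. Since $P$ is even, $P=|g_{\rm e}|^2+|g_{\rm o}|^2$, where $g_{\rm e}$ and $g_{\rm o}$ are the even and odd parts of $g$. The $N+1$ functions $g_{\rm e}(|\q|)$ and $q_ig_{\rm o}(|\q|)/|\q|$ are square integrable, and entire in $\q$ of type at most $1$. By the Paley-Wiener theorem they are the transforms of functions $f_i$ supported in the unit ball, which gives Eq. (\ref{sos}).

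Now let $\X$ be an isotropic random vector, independent of the network, and let brackets denote the average over $\X$. Suppose that a function $h$ is positive for $|\x|<1$, vanishes elsewhere, and satisfies
\be
\langle h(\x+\X)\rangle\le\Lambda_N\,h(\x)\qquad\mbox{for }|\x|<1\,.
\label{super}
\ee
For $\y$ and $\y'=\y+\X$ in the ball one has
\be
2|f(\y)f(\y')|\le|f(\y)|^2\frac{h(\y')}{h(\y)}+|f(\y')|^2\frac{h(\y)}{h(\y')}\,.
\ee
Integrating over $\y$, averaging over $\X$ and using Eqs. (\ref{sos}) and (\ref{super}) (this is Schur's test), we obtain
\be
\langle C(\X)\rangle\le\Lambda_N\,.
\label{decay}
\ee
We want $\Lambda_N$ to stay away from unity while the mean absolute value of one component of $\X$,
\be
m_N=\langle|X_1|\rangle\,,
\ee
is small.

For $N\ge4$ put $\nu=N/2-1$, $\kappa=j_{\nu-1}$ and $x=|\x|$, and take
\be
h=x^{-\nu}J_\nu(\kappa x)\qquad(x<1)\,.
\ee
This is positive because $\kappa<j_\nu$. Let $\tilde h$ be equal to $h$ inside the ball and to the harmonic function $J_\nu(\kappa)x^{-2\nu}$ outside it. The derivative of $x^\nu J_\nu(\kappa x)$ is $\kappa x^\nu J_{\nu-1}(\kappa x)$, which vanishes at $x=1$. Therefore $\tilde h$ is continuously differentiable, and
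\be
\left(1-\kappa^{-2}\nabla^2\right)\tilde h=\tilde h+h\ge2h\,.
\label{helm}
\ee
Let the probability density of $\X$ be the Yukawa kernel, which is positive and has Fourier transform $(1+q^2/\kappa^2)^{-1}$. Convolving Eq. (\ref{helm}) with it gives $\tilde h(\x)\ge2\langle h(\x+\X)\rangle$. The density of $X_1$ is $\kappa e^{-\kappa|X_1|}/2$, and so
\be
\Lambda_N=\frac12\,,\qquad m_N=\frac1{j_{N/2-2}}\qquad(N\ge4)\,.
\label{cN}
\ee

For $N=3$ it is better to take $\X$ uniform on the unit sphere, with $h=\sin(\pi x/2)/x$. Then
\be
\langle h(\x+\X)\rangle=\frac1{2x}\int_{1-x}^1\sin\frac{\pi w}2\,dw=\frac{h(\x)}\pi\,.
\ee
For $N=2$ we take $\X$ uniform on the circle of radius $2$, where $C=0$. These choices give
\be
\Lambda_3=\frac1\pi\,,\quad m_3=\frac12\,,\qquad\Lambda_2=0\,,\quad m_2=\frac4\pi\,.
\label{c23}
\ee

\subsection{Minimum density of walls}

Take two times $\eta_1\le\eta_2$ and the two comoving points $0$ and $\eta_1\X$. By Eq. (\ref{decay}), at time $\eta_1$ they lie in different vacua with probability at least
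\be
\mu=\chi(1-\Lambda_N)\,,
\ee
where $\chi$ is evaluated at $\eta_1$. When this happens, either a wall crosses the segment joining them at time $\eta_2$, or a wall has passed through one of them in the meantime.

A wall element with unit normal $\mathbf n$ meets the segment if it lies in a volume $\eta_1|\mathbf n\cdot\X|\,dS$. Since $\X$ is isotropic, the mean number of crossings is $m_N\eta_1A(\eta_2)$. The rate at which walls pass through a given point is $V^{-1}\int|v|\,dS$, which is at most $\E\bar v$ by the Cauchy-Schwarz inequality. Consequently
\be
\mu\le m_N\,\eta_1\,A(\eta_2)+2\int_{\eta_1}^{\eta_2}\E\,\bar v\,d\eta\,.
\label{master}
\ee
All our results for walls follow from this inequality.

Setting $\eta_1=\eta_2$ we find that, at any time and whatever the dynamics,
\be
\frac{d_H}L\ge A\eta\ge\alpha_N\equiv\frac\mu{m_N}\ge\frac{\chi N}4\,.
\label{static}
\ee
For $N=2,3$ the last step follows from Eq. (\ref{c23}). For $N\ge4$ it follows from the inequality $j_\nu^2>(\nu+1)(\nu+5)$, valid for $\nu>-1$ \cite{Lorch}, which gives $j_{N/2-2}>N/2$. For standard walls we thus have
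\be
L\le\frac{4\,d_H}{j_{N/2-2}}<\frac{8\,d_H}N\qquad(N\ge4)\,.
\label{main}
\ee
In three dimensions the bound is $A\eta\ge1-1/\pi$. The area parameter $A\eta/2$ is then at least $0.34$, while simulations of the radiation era give values between about $0.8$ and $1.2$ \cite{HKS,DGRV}.

\subsection{Optimality}

Let $\phi$ be Gaussian white noise convolved with a smooth radial function $f$, with $\|f\|=1$, which vanishes outside a ball of radius $\eta$. The sign of $\phi$ is a pattern of two vacua which obeys (A), with $\chi=1/2$. The mean of $|\nabla\phi|^2$ is $\|\nabla f\|^2$. It can be brought arbitrarily close to $(j_{N/2-1}/\eta)^2$, the lowest Dirichlet eigenvalue of the ball. By the Kac-Rice formula \cite{AW}, $A$ is the mean of $|\nabla\phi|/\sqrt{2\pi}$. Hence $A\eta$ may be arbitrarily close to
\be
\alpha_N^{\rm G}=\frac{j_{N/2-1}\,\Gamma\left(\frac{N+1}2\right)}{\sqrt{\pi N}\,\Gamma\left(\frac N2\right)}\le\frac{j_{N/2-1}}{\sqrt{2\pi}}\,.
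\label{gauss}
\ee
The smallest value of $A\eta$ allowed by (A) lies between $\alpha_N$ and $\alpha_N^{\rm G}$ (see Table \ref{tab}). Since $j_\nu\sim\nu$ at large $\nu$, their ratio tends to $4/\sqrt{2\pi}<1.6$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$N$ & 2 & 3 & 7 & 10 & $N\to\infty$\\ \hline\hline
$\alpha_N$ & 0.39 & 0.68 & 1.12 & 1.59 & $N/8$\\ \hline
$\alpha_N^{\rm G}$ & 0.86 & 1.16 & 2.22 & 2.96 & $N/\sqrt{8\pi}$\\ \hline
\end{tabular}
\end{center}
\caption{\label{tab}Lower and upper bounds on the smallest value of $A\eta$ compatible with causality, for $\chi=1/2$.}
\end{table}

These patterns are not claimed to solve the equations of motion. They show how far an argument based on causality can go. Our bound is numerically stronger than $L<d_H$ for $N\ge7$. It is weaker in lower dimensions, but $L<d_H$ is not in general a consequence of (A), as $\alpha_2^{\rm G}<1$ shows.

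\section{Frictionless regime}

We now add the energy balance of the network. The Nambu-Goto equations with friction give \cite{AS}
\be
\E'\le-\Gamma\,\bar v^2\E\,,\qquad\Gamma=a\left(NH+\ell_{\rm f}^{-1}\right)\,,
\label{energy}
\ee
where a prime denotes $d/d\eta$. The inequality allows for any loss of energy through collapse, reconnection or radiation. We assume only that these processes do not feed the network.

In this section $\ell_{\rm f}=\infty$ and $a\propto\eta^\lambda$, with $0<\eta<\infty$. In terms of physical time $a\propto|t|^\beta$, with $\lambda=\beta/(1-\beta)$. This covers the three backgrounds in which Ref. \cite{AS} finds linear scaling: decelerated expansion ($\lambda>0$, called $M_2^+$ there) and two types of collapse ($-1<\lambda<0$ and $\lambda<-1$, called $M_1^+$ and $M_3^-$).

\subsection{Linear scaling solutions}

In a linear scaling regime $\zeta=L/d_H$, $\bar v$ and $\chi$ are constant, and $\E=1/(\zeta\eta)$. With $z=\eta_1/\eta_2$ and $A\le\E$, Eq. (\ref{master}) gives
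\be
\alpha_N\zeta\le z+\frac{\bar v}{v_*}\ln\frac1z\,,\qquad v_*=\frac{m_N}2\,,
\ee
for every $0<z\le1$. If $\bar v\ge v_*$ the best choice is $z=1$, which returns Eq. (\ref{static}). Otherwise it is $z=\bar v/v_*$, and
\be
\zeta\le\frac{2\bar v}\mu\left(1+\ln\frac{v_*}{\bar v}\right)\qquad(\bar v\le v_*)\,.
\label{slow}
\ee
A slow network can therefore keep up with the horizon only if it contains many walls per horizon.

In an expanding universe $\Gamma=N\lambda/\eta$, and Eq. (\ref{energy}) requires $\bar v^2\le1/(N\lambda)$. The right-hand side of Eq. (\ref{slow}) increases with $\bar v$, so that
\be
\zeta\le\frac{2+\ln(\lambda/\lambda_*)}{\mu\sqrt{N\lambda}}\qquad\mbox{for }\lambda\ge\lambda_*\equiv\frac4{Nm_N^2}\,.
\label{fast}
\ee
For $N=3$ one has $v_*=1/4$ and $\lambda_*=16/3$.

Thus $L/d_H\to0$ as $\beta\to1^-$ for every causal scaling network. In particular, the approximate universality found in Ref. \cite{DGRV} for $\beta\le2/3$ cannot extend to all decelerating universes. The law $\zeta\propto\lambda^{-1/2}$ has been obtained from VOS models and simulations \cite{MRAS,AGS}. Eq. (\ref{fast}) proves it as an upper bound, up to a logarithm. Numerically the bound is not tight: for $N=3$ and $\beta=0.9998$ it gives $\zeta<0.22$, while the simulated value quoted in Ref. \cite{AGS} is $0.015$.

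\subsection{Allowed range of the curvature parameter}

The VOS equations of Ref. \cite{AS}, with curvature parameter $k$ and energy-loss parameter $\tilde c$, reduce in linear scaling to
\be
k=N\lambda\zeta\bar v\,,\qquad k+\tilde c=\frac\zeta{\bar v}\,.
\ee
Hence $k(k+\tilde c)=N\lambda\zeta^2$, and the condition $L<d_H$ used there is equivalent to
\be
|k|(k+\tilde c)<N|\lambda|\,.
\label{old}
\ee
By Eq. (\ref{static}), a VOS solution can describe a causal network only if
\be
|k|(k+\tilde c)\le\frac{N|\lambda|}{\alpha_N^2}\le\frac{16\,|\lambda|}{\chi^2N}\,,
\label{new1}
\ee
in both expanding and collapsing universes. For standard walls this lowers the limit (\ref{old}) by a factor of at least $N^2/64$. For $\lambda\ge\lambda_*$, Eq. (\ref{fast}) adds the condition
\be
k(k+\tilde c)\le\frac1{\mu^2}\left(2+\ln\frac\lambda{\lambda_*}\right)^2\,,
\label{new2}
\ee
which replaces a linear growth with $\lambda$ by a squared logarithm.

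It follows that the VOS parameters cannot be independent of $N$. Consider, for example, the radiation era, in which $\lambda=2/(N-1)$. The central values $k=0.98$ and $\tilde c=0.34$ of the three-dimensional calibration \cite{Leite} satisfy Eq. (\ref{old}) for all $N$, but they violate Eq. (\ref{new1}) for all $N\ge9$.

\section{Friction dominated regime}

The effect of damping may also be bounded without assuming any scaling law. Suppose that $\Gamma>0$, and let the diffusion length $\ell(\eta)$ be any positive solution of $\ell\ell'=1/\Gamma$. Using the inequality between arithmetic and geometric means and then Eq. (\ref{energy}), we find
\be
2\E\bar v\le\ell\,\Gamma\bar v^2\E+\frac\E{\ell\,\Gamma}\le-(\ell\E)'+2\E\ell'\,.
\label{amgm}
\ee
Consider a time $\eta_1$ at which $\ell_1=\ell(\eta_1)<m_N\eta_1$, and suppose that $\ell$ reaches the value $m_N\eta_1$ at time $\eta_2$. Insert Eq. (\ref{amgm}) in Eq. (\ref{master}) and use $A\le\E$. The two terms evaluated at $\eta_2$ cancel, leaving
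\be
\mu\le\ell_1\E(\eta_1)+2\int_{\eta_1}^{\eta_2}\ell\E\,\frac{\ell'}\ell\,d\eta\,.
\ee
Since $\ell\E=a\ell/L$, this implies that
\be
\inf_{\eta_1\le\eta\le\eta_2}\frac L{a\ell}\le\frac1\mu\left(1+2\ln\frac{m_N\eta_1}{\ell_1}\right)\,.
\label{kibble}
\ee

Eq. (\ref{kibble}) holds for arbitrary $a(\eta)$ and $\ell_{\rm f}(\eta)$. If the universe expands as a power law and $\ell_{\rm f}\propto a^{N+1}$ is much smaller than $(NH)^{-1}$, one may take $a\ell\propto\sqrt{\ell_{\rm f}/H}$. This is the characteristic length of the Kibble regime \cite{VS,AS}. No causal network can exceed it, throughout such an interval, by more than the logarithmic factor in Eq. (\ref{kibble}).

\section{Branes of higher codimension}

Branes of codimension $D=N-p\ge2$ do not separate space into domains, and the two-point argument of Sec. II does not apply. We describe them, at time $\eta$, as the zeros of a continuous field $\phi(\x)\in\mathbb R^D$ with a homogeneous and isotropic distribution (reflections included). The zeros are taken to form $p$-dimensional surfaces with mean comoving $p$-volume $A$ per unit volume.

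The field is a function of a primordial noise $\omega$, about which we assume:
\begin{itemize}
\item[(A$'$)] The noise in disjoint regions is independent, and $\phi(\x)$ depends only on the noise within a distance $\eta$ of $\x$.
\item[(S)] Reversing the sign of $\omega$ in any fixed region preserves its distribution. Reversing it everywhere changes $\phi$ into $-\phi$.
\end{itemize}
An $O(D)$ scalar model whose initial data are locally smoothed white noise is an example, provided that the smoothing radius is counted in $\eta$. We shall prove that
\be
A\ge\left(\frac{c_DN}\eta\right)^D\qquad\mbox{for all }N\ge D\,,
\label{pbrane}
\ee
where $c_D>0$ depends only on $D$. The idea is that a more dilute network could be thinned repeatedly by local operations, until it violated a topological bound.

Set $\eta=1$ and introduce the cubic lattice $r\mathbb Z^N$, with $r\le1$. Its closed $n$-dimensional cells will be called $n$-faces, and their union the $n$-skeleton. A \emph{step} $\st$ is one of the $2N$ vectors joining a site to its neighbors. We enlarge the noise by independent random labels, located at the centers of the faces and unaffected by sign reversals. A random object has \emph{range} $R$ if its value at a point, or on a face, depends only on the noise within a distance $R$ of that point, or of the center of that face. The distributions of all our random sets of faces will be invariant under the symmetries of the lattice. For such a set $\cS$, we write $|\cS|$ for the probability that it contains a given face.

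A \emph{pair} $(\psi,\cS)$ consists of a continuous map $\psi$ from the $D$-skeleton to $\mathbb R^D$, odd in $\omega$, and a set $\cS$ of $D$-faces, even in $\omega$, such that $\psi$ has no zero on any $D$-face outside $\cS$.

The field $\phi$ and the set $\cS^{(0)}$ of $D$-faces which meet a brane form a pair of range $1+r\sqrt D/2$. The mean number of intersections with a face is $Ar^D$ times the mean absolute value of the Jacobian of the projection of that face onto the normal space of the brane. The squares of these Jacobians, summed over the $\binom ND$ orientations of the face, add up to one. Therefore
\be
|\cS^{(0)}|\le Ar^D\binom ND^{-1/2}\le Ar^D\left(\frac DN\right)^{D/2}\,.
\label{crofton}
\ee

\subsection{A topological bound}

Let $(\psi,\cS)$ be a pair of range $R\ge r$. In a coordinate $D$-plane of the lattice take a regular simplex of inradius $2R$, with vertices $\x_0,\dots,\x_D$, and let $F_i$ be the facet opposite to $\x_i$. The signed distances from any point of the plane to the hyperplanes of the facets add up to $2R(D+1)$. Projecting onto the plane, we see that every point of $\mathbb R^N$ is at least $2R$ away from some facet. We may thus divide space into regions $U_0,\dots,U_D$ such that the values of $\psi$ on $F_i$ do not depend on the noise in $U_i$.

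For a list of signs $s=(s_0,\dots,s_D)$, let $\omega^s$ be the noise multiplied by $s_i$ in $U_i$. On the topological $D$-sphere $\sum_i|z_i|=1$ define
\be
\Psi(z)=\psi\Big(\sum_i|z_i|\,\x_i\,;\ \omega^{{\rm sign}\,z}\Big)\,.
\ee
When $z_i=0$ the argument lies on $F_i$, and the choice of $s_i$ is irrelevant. Hence $\Psi$ is well defined and continuous. It is also odd, so by the Borsuk-Ulam theorem it vanishes at two antipodal points.

Thus at least two of the $2^{D+1}$ identically distributed noises $\omega^s$ produce a zero in the simplex, and the probability of such a zero is at least $2^{-D}$. The simplex has circumradius $2DR$ and is covered by at most $(6DR/r)^D$ faces. It follows that
\be
|\cS|\ge\left(\frac r{12DR}\right)^D\,.
\label{BU}
\ee
Eqs. (\ref{crofton}) and (\ref{BU}) only give a density of order $N^{D/2}$. The remaining factor of $N^{D/2}$ requires two further estimates.

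\subsection{A mixing estimate}

Let $\cS$ be a set of $n$-faces of range $2$, and let $\cB$ consist of the $n$-faces $g$ such that $g+\st\in\cS$ for at least a fraction $\delta$ of the steps. We claim that
\be
|\cB|\le\frac{\theta^2|\cS|+|\cS|^2}{\delta^2}\,,\qquad\theta^2=\frac{128}{Nr^2}\,.
\label{mix}
\ee

Identify the faces parallel to $g$ with their centers, and let $\cM$ be the operator which averages over the $2N$ neighbors. If a function $f$ vanishes outside a ball of radius $3$ about $\y$, then $\cM f$ vanishes outside the ball of radius $4$. Orient each edge inside the larger ball towards the endpoint nearer to $\y$, breaking ties arbitrarily. At most one edge leaves $\x$ along the $i$-th axis, and only if $|x_i-y_i|\ge r/2$. So at most $64/r^2$ edges leave a site, while at most $2N$ enter it. The norm of the oriented adjacency matrix is at most the geometric mean of these two numbers. Adding its transpose and dividing by $2N$, we get $\|\cM f\|\le\theta\|f\|$.

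Now let $F$ be the indicator function of $\cS$, restricted to a large box. Cut space into cells of diameter at most $1$ and reveal the noise in the relevant cells one at a time. This expresses $F-|\cS|$ as a sum of martingale increments, which are mutually orthogonal. By independence, the increment due to a cell vanishes at all sites farther than $3$ from a fixed point of that cell. Apply the previous bound to each increment, sum over the cells, divide by the number of sites and let the box grow. The result is ${\rm Var}(\cM F)\le\theta^2{\rm Var}(F)\le\theta^2|\cS|$. The mean of $\cM F$ is $|\cS|$, so Markov's inequality for $(\cM F)^2$ gives Eq. (\ref{mix}).

\subsection{Thinning a dilute network}

We now show that there is a constant $K\ge1$, depending only on $D$, with the following property. If $N\ge K$ and $R+Kr\le2$, then any pair $(\psi,\cS)$ of range $R$ gives a pair $(\tilde\psi,\tilde\cS)$ of range $R+Kr$ with
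\be
|\tilde\cS|\le K\left(\theta^2|\cS|+|\cS|^2\right)\,.
\label{thin}
\ee

Put $M=3^{D+3^D}$ and $\delta=1/(8M)$, and assume that $N\ge4M$. Starting from $\cS_D=\cS$, let $\cS_{n-1}$ be the set of heavy $(n-1)$-faces $b$: those for which at least $2N\delta$ of the steps $\st$ perpendicular to $b$ satisfy $b+[0,\st]\in\cS_n$. By Markov's inequality $|\cS_{n-1}|\le|\cS_n|/\delta$, and so $|\cS_n|\le\delta^{-D}|\cS|$. Let $\cB_n$ be obtained from $\cS_n$ as in the previous subsection.

We assign a step $\st_g$ to each face $g$ of dimension $n\le D$, in order of increasing $n$. Once the proper subfaces $b$ of $g$ have their steps, form the lattice box
\be
Q(g)=g+\sum_{b\subsetneq g}[0,\st_b]\,.
\ee
Its sides add up to at most $(D+3^D)r$, so it contains at most $M$ faces and has dimension at most $M$. Call a step $\st$ \emph{admissible} for $g$ if
\begin{itemize}
\item[(i)] $\st$ is perpendicular to $Q(g)$;
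\item[(ii)] no $n$-face of $Q(g)+\st$ belongs to $\cS_n$;
\item[(iii)] $b+[0,\st]\notin\cS_n$ for every $(n-1)$-face $b$ of $Q(g)$ outside $\cS_{n-1}$ (no condition if $n=0$).
\end{itemize}
Call $g$ \emph{regular} if no $n$-face of $Q(g)$ belongs to $\cB_n$. For a regular face the three conditions exclude a fraction of the steps no larger than $M/N+2M\delta\le1/2$. Using fresh labels, choose $\st_g$ uniformly among the admissible steps if $g$ is regular, and uniformly among all steps otherwise. Call $g$ \emph{good} if it and all its subfaces are regular, and let $\tilde\cS$ be the set of $D$-faces which are not good.

Given $\cS$ and the earlier choices, each step is chosen with at most twice its uniform probability. The joint distribution of the steps which define $Q(g)$ is therefore at most $2^{3^D}$ times that of uniform steps independent of $\cS$. For such steps, each $n$-face of $Q(g)$ belongs to $\cB_n$ with probability $|\cB_n|$. A $D$-face has $3^D$ subfaces, itself included, and so
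\be
|\tilde\cS|\le3^D\,2^{3^D}M\max_n|\cB_n|\,.
\ee
Together with Eq. (\ref{mix}) this gives Eq. (\ref{thin}).

It remains to construct $\tilde\psi$. We define, by induction on $n$, a continuous map $T$ of the $D$-skeleton into itself with two properties. It sends each $n$-face $g$ into the $n$-skeleton of $Q(g)+[0,\st_g]$. If $g$ is good, it sends $g$ into a union of $n$-faces of that box which lie outside $\cS_n$.

For a vertex put $T(g)=g+\st_g$; both properties hold by (ii). For $n\ge1$, the map is already defined on the boundary of $g$. It takes values in the $(n-1)$-skeleton of $Q(g)$, because $Q(b)+[0,\st_b]\subset Q(g)$ for every proper subface $b$. The $n$-skeleton of a box is $(n-1)$-connected, so the boundary map extends to a map $T_0$ from $g$ into the $n$-skeleton of $Q(g)$. We fix one extension for each of the finitely many possible boundary maps.

If $g$ is not good we take $T=T_0$. If $g$ is good we divide it into a collar and a smaller concentric cube. Across the collar $T$ slides the boundary map along $\st_g$, and on the inner cube it is a rescaled copy of $T_0+\st_g$. The facets of $g$ are good, so the boundary is mapped into $(n-1)$-faces outside $\cS_{n-1}$. By (i) and (iii), the collar is then mapped into $n$-faces outside $\cS_n$. By (ii), so is the inner cube. This completes the induction.

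Set $\tilde\psi=\psi\circ T$. It has no zero on a good $D$-face. Both $T$ and $\tilde\cS$ depend only on $\cS$ and the labels, so $\tilde\psi$ is odd and $\tilde\cS$ is even in $\omega$. The definition of $\tilde\cS$ respects the lattice symmetries. Every operation above involves a number of lattice spacings bounded in terms of $D$, so the range is at most $R+Kr$ if $K$ is large enough.

\subsection{Minimum density of branes}

Choose $r^2=512K/N$, so that $K\theta^2=1/4$, and suppose that $|\cS^{(0)}|\le1/(4K)$. By Eq. (\ref{thin}), each thinning then reduces $|\cS|$ by at least one half. After $\lceil D\log_2N\rceil$ thinnings we have $|\cS|\le N^{-D}$. The range is $1+O(N^{-1/2}\ln N)$, which stays below $2$ for large $N$. But Eq. (\ref{BU}), with $R=2$, bounds $|\cS|$ from below by a positive multiple of $N^{-D/2}$. This is a contradiction for all $N$ above some $N_0(D)$.

For these $N$ we must have $|\cS^{(0)}|>1/(4K)$, and Eq. (\ref{crofton}) gives
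\be
A\ge\frac1{4K}\left(\frac N{\sqrt{512KD}}\right)^D\,.
\ee
For $D\le N\le N_0$, Eqs. (\ref{crofton}) and (\ref{BU}) with $r=D^{-1/2}$ and $R=2$ give $A\ge(24D)^{-D}$. This proves Eq. (\ref{pbrane}).

The power of $N$ is optimal. Let the components of $\phi$ be $D$ independent copies of the Gaussian field of Sec. II C, so that (A$'$) and (S) hold. The Kac-Rice formula and Hadamard's inequality give $A\le(\|\nabla f\|/\sqrt{2\pi})^D$, where $\|\nabla f\|$ may be arbitrarily close to $j_{N/2-1}/\eta\sim N/(2\eta)$.

The characteristic length of a $p$-brane network is defined by $\bar\rho=\sigma_p/L^D$, so that $(a/L)^D\ge A$. Hence
\be
L\le\frac{d_H}{c_DN}\,.
\ee
The linear scaling solutions of Ref. \cite{SA} have $|k(k+\tilde c)|=D(p+1)|\lambda|\zeta^2$. They can therefore describe a causal network only if
\be
|k(k+\tilde c)|\le\frac{D(p+1)|\lambda|}{c_D^2N^2}\,.
\ee
At fixed $D$ and large $N$, this is again smaller than the limit used there by a factor of order $N^2$.

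\section{Conclusions}

We have shown that the largest characteristic length which causality allows for a network of domain walls, or of branes of any fixed codimension, is of order $d_H/N$. For standard walls the constant is determined to within a factor of $1.6$ at large $N$, and in three dimensions $A\eta\ge1-1/\pi$. We have also bounded the characteristic length of wall networks in terms of their velocity and damping. None of these bounds relies on the one-scale approximation. They restrict the VOS parameters compatible with linear scaling to the ranges (\ref{new1}) and (\ref{new2}), which are parametrically smaller than the earlier ones at large $N$ and as $\beta\to1^-$.

Our conditions are necessary ones: we have not shown that a network obeying the equations of motion reaches a scaling regime or saturates them. It also remains open whether the logarithm in Eq. (\ref{fast}) can be removed, and whether $c_D$, which is very small in our proof, can be taken independent of $D$.

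\end{document}
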